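# Rigidity to flux-induced symmetry breaking at all times in weakly noisy quench dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from an insulator, the local observables of a fermionic ring ignore a constant magnetic flux until a time proportional to the ring length $L$. The flux then becomes abruptly visible, a phenomenon known as the tsunami effect. We prove that a perturbation vanishing in the thermodynamic limit makes the rigidity permanent. Let the tunneling amplitudes of $\ell$ bonds, and the adjacent site energies, fluctuate weakly in time at strictly constant flux. For an initial band insulator, the flux dependence of all noise-averaged density correlations is then at most of order $e^{-c\ell^2/L}$, uniformly in time. The constant $c$ does not depend on the strength or range of the post-quench interactions. In a uniformly noisy ring, the breaking of charge conjugation symmetry therefore stays exponentially small forever. For any gapped interacting initial ground state we obtain $e^{-c\sqrt L}$. An explicit protocol shows that the exponent $\ell^2/L$, and hence the threshold $\ell\sim\sqrt L$, is optimal.

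## I. Introduction

A magnetic flux affects particles on a ring through the interference of paths that enclose it [1]. Insulators are nearly blind to this effect, which Kohn took as their defining property [2]. It is natural to ask how long this blindness survives far from equilibrium.

Rossi, Barbiero, Budich and Dolcini [3] studied the question in a quenched Su-Schrieffer-Heeger (SSH) ring, where the flux breaks the charge conjugation symmetry $\mathcal C$. They found that the site density keeps its symmetric value $1/2$ until $t\simeq L/2v$, with $v$ the maximal group velocity, and oscillates afterwards. They derived this tsunami effect analytically for strongly dimerized free fermions. They also tested it numerically on small disordered or interacting rings.

The linear time scale is now understood in general terms. Watanabe showed that local properties of gapped ground states are exponentially insensitive to a flux [4]. Wang, Foss-Feig and Hazzard bounded the finite-size error of quench dynamics up to $t\simeq L/2v$, with $v$ a Lieb-Robinson velocity [5]. These arguments rest on locality and give no information once the light cone has wrapped around the ring. In the ideal ring they cannot be extended, because the tsunami does arrive. A longer rigidity needs a further ingredient, and the question is how little of it suffices.

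Noise is a natural candidate. The dephasing of Aharonov-Bohm oscillations has been studied for single particles [6,7] and by diagrammatic and semiclassical methods [8], and noisy persistent currents were considered recently [9]. However, many particles can enclose the flux cooperatively, each moving only a short distance, so single-particle dephasing does not settle the matter. We are not aware of an earlier bound that is uniform in both time and interactions.

Here we prove such a bound. It extends the rigidity time from $L/2v$ to infinity, for arbitrary interactions and driving. The noise may be confined to a vanishing fraction of the ring, or have a vanishing strength.

The proof continues the flux to complex values, as in Refs. [2,10], and controls the evolution in a Schatten $p$-norm with $p$ close to 1. This follows the spirit of Davies' method for heat kernels [11]. The scale $\sqrt{p-1}$ that appears below is familiar from analyticity angles of diffusion semigroups [12–14]. That a finite supply of purity limits what a noisy system can do is known in computation [15] and metrology [16]. The new step is a contraction inequality for the many-body evolution at complex flux, with constants independent of size and interactions.

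In Sec. II we define the model. Section III states the rigidity theorem and derives it from two lemmas. Section IV shows that the bound is optimal, and Sec. V discusses its scope. The remaining proofs are in Appendices A–C.

## II. Model and symmetry

### A. The model

We consider spinless fermions on a ring of $L\ge3$ sites and set $\hbar=1$. Choose a set $\mathcal B$ of $\ell\ge2$ *marked* bonds $(x,x+1)$, labelled by $x$. They cut the ring into $\ell$ consecutive arcs, with charges $Q_1,\dots,Q_\ell$. We use the gauge in which the flux phase $\varphi$ is shared equally among the marked bonds:

$$
H(\varphi,t)=\sum_{x\in\mathcal B}J_x(t)\,h_x(\varphi/\ell)+H'(t),\qquad
h_x(a)=e^{ia}c^\dagger_xc_{x+1}+e^{-ia}c^\dagger_{x+1}c_x .\tag{1}
$$

The $J_x$ are real. The Hermitian operator $H'$ is independent of $\varphi$ and commutes with every $Q_k$. Its norm and range are unrestricted. It contains the hopping on unmarked bonds, on-site potentials and arbitrary density interactions. All parameters may depend piecewise continuously on time. The SSH, Rice-Mele, disordered and interacting models of Ref. [3] are special cases.

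Now add independent real white noises, of rate $g_x$ to $J_x$ and of rate $d_x$ to the site energies, as in the Haken-Strobl model [17]. Each realization is a unitary evolution at flux exactly $\varphi$. The averaged state obeys

$$
\dot\rho=-i[H,\rho]-\sum_{x\in\mathcal B}\frac{g_x}{2}[h_x,[h_x,\rho]]-\sum_x\frac{d_x}{2}[n_x,[n_x,\rho]]-\frac12\sum_r[R_r,[R_r,\rho]] ,\tag{2}
$$

with $h_x=h_x(\varphi/\ell)$. The optional Hermitian operators $R_r$ describe further noise, for instance on unmarked bonds. They are independent of $\varphi$ and commute with every $Q_k$. We assume only that, for some $J\ge\gamma>0$,

$$
|J_x(t)|\le J,\qquad \gamma\le g_x\le J,\qquad d_x,\,d_{x+1}\ge\gamma\qquad(x\in\mathcal B).\tag{3}
$$

The rest of the ring may be noiseless.

### B. Initial states and charge conjugation

The initial state $\rho_0(\varphi)$ is a ground state of a Hamiltonian $H^i(\varphi)$ of the form (1), with $|J^i_x|\le J$ on $\mathcal B$. We consider two classes, with $0<\Delta\le J$.

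**(a) Band insulators.** $H^i$ is quadratic, and its single-particle spectrum avoids $(-\Delta,\Delta)$ for all real $\varphi$. The negative levels are filled. For an SSH ring, clean or disordered, $\Delta$ can be taken as the smallest strong amplitude minus the largest weak one, whenever this is positive.

**(b) Interacting insulators.** At a fixed particle number, $H^i(0)$ has a unique ground state with gap at least $\Delta$, and $\ell\ge10^4J/\Delta$. The gap at $\varphi\ne0$ is derived in Appendix B.

For even $L$, charge conjugation $\mathcal C$ is the unitary map $c_x\to(-1)^xc_x^\dagger$. It sends $n_x\to1-n_x$ and $h_x(a)\to h_x(-a)$. At $\varphi=0$ it therefore preserves both noise terms with rates $g_x$ and $d_x$.

## III. Rigidity at all times

### A. Main result

Let $\langle O\rangle_{\varphi,t}=\mathrm{Tr}[O\rho(t)]$, where $\rho$ solves Eq. (2) with $\rho(0)=\rho_0(\varphi)$.

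**Theorem 1.** *Assume Eq. (3), and let $O$ be a fixed operator commuting with all the $Q_k$. Then, for all real $\varphi,\varphi'$,*

$$
\sup_{t\ge0}\big|\langle O\rangle_{\varphi,t}-\langle O\rangle_{\varphi',t}\big|\le\epsilon\,\|O\| ,\tag{4}
$$

*where*

*i) for a band insulator,*

$$
\epsilon=7\exp\left[-\frac{\ell^2/L}{10^4J^2/\gamma^2+32J^2/\Delta^2}\right];\tag{5}
$$

*ii) for an interacting insulator,*

$$
\epsilon=28\exp\left[-\min\left\{\frac{\gamma^2\ell^2}{10^4J^2L},\ \frac1{100}\sqrt{\frac{\Delta\ell}{J}}\right\}\right].\tag{6}
$$

*iii) If in addition the initial state and Eq. (2) are $\mathcal C$-invariant at $\varphi=0$, then at every flux, site and time*

$$
\big|\langle n_x\rangle_{\varphi,t}-\tfrac12\big|\le\epsilon/2 .\tag{7}
$$

### B. Consequences

*Densities.* If all bonds are noisy we may take $\ell=L$. Then $\epsilon$ decays as $e^{-cL}$ in case i) and as $e^{-c\sqrt L}$ in case ii). Equation (7) applies to the quenches of Ref. [3] with hopping disorder and with any post-quench interaction strength, so the tsunami never arrives. Every function of the $n_x$ is an admissible $O$. Hence the entire distribution of occupation snapshots is flux independent, up to $\epsilon$ in the $\ell^1$ norm.

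*Correlations.* In a uniformly noisy ring, fix an arc and mark the bonds that do not lie inside it. Every number-conserving operator on the arc is then admissible. The reduced states of the arc at two fluxes thus differ by at most $\epsilon$ in trace norm, even if the arc covers 99% of the ring. This includes currents and two-point functions at any distance, in the gauge with no Peierls phase along the shorter path.

*Vanishing noise.* At fixed $J$ and $\Delta$, one has $\epsilon\to0$ whenever $\gamma\ell/J\gg\sqrt L$. It suffices to have $\gamma/J=L^{-1/2+\delta}$ on all bonds, or a fixed $\gamma$ on a fraction $L^{-1/2+\delta}$ of them, for any $\delta>0$.

### C. Complex flux and proof of Theorem 1

The right-hand side of Eq. (2) is an entire function of $\varphi$, which we now replace by a complex number $z$. Let $\|X\|_p=(\mathrm{Tr}|X|^p)^{1/p}$, and define

$$
\kappa_0=\frac{\gamma}{60J},\qquad G=\exp\Big(-\frac{2\pi i}{\ell}\sum_{k=1}^{\ell}kQ_k\Big).
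$$

The large gauge transformation $G$ satisfies $Gh_x(z/\ell)G^\dagger=h_x((z+2\pi)/\ell)$ for $x\in\mathcal B$. It commutes with $H'$, $n_x$, $R_r$ and $O$.

**Lemma 1.** *Let $0<q\le1$ and $p=1+q$. If $|\mathrm{Im}\,z|\le\sqrt q\,\kappa_0\ell$, every solution $X(t)$ of Eq. (2) at flux $z$ satisfies $\|X(t)\|_p\le\|X(0)\|_p$.*

**Lemma 2.** *The initial state extends analytically to the strip $|\mathrm{Im}\,z|\le y_0$, with $\rho_0(z+2\pi)=G\rho_0(z)G^\dagger$ and*

$$
\|\rho_0(z)\|_1\le C_0\,e^{\beta(\mathrm{Im}\,z)^2/\ell}.
$$

*In class (a), $C_0=1$, $\beta=8J^2/\Delta^2$ and $y_0=\ell\Delta/8J$. In class (b), $C_0=4$, $\beta=0$ and $y_0=\sqrt{\Delta\ell/J}/50$.*

These lemmas are proved in Appendices A and B.

Fix $t$, and let $f(z)=\mathrm{Tr}[O\rho(t;z)]$. This function is analytic in the strip, and it is $2\pi$-periodic by covariance under $G$. Set

$$
K=\frac{L\ln2}{\kappa_0^2\ell^2}+\frac\beta\ell,\qquad y=\min\Big\{y_0,\frac1{2K}\Big\},\qquad q=\Big(\frac{y}{\kappa_0\ell}\Big)^2 .
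$$

Since $\ell\le L$ and $\kappa_0\le1/60$, we have $q\le1$. In dimension $2^L$, Hölder's inequality gives $\|X\|_p\le\|X\|_1\le2^{qL}\|X\|_p$. On the lines $\mathrm{Im}\,z=\pm y$ the two lemmas therefore yield

$$
|f(z)|\le\|O\|\,2^{qL}\|\rho(t;z)\|_p\le\|O\|\,2^{qL}\|\rho_0(z)\|_1\le C_0\|O\|e^{Ky^2}\le C_0\|O\|e^{y/2}.\tag{8}
$$

Shifting the contour, the Fourier coefficients of $f$ obey $|f_m|\le C_0\|O\|e^{y/2-|m|y}$. For $y\ge1$, summing over $m\neq0$ gives

$$
|f(\varphi)-f(\varphi')|\le\frac{4C_0\|O\|e^{-y/2}}{1-e^{-y}}\le7C_0\|O\|e^{-y/2}.\tag{9}
$$

For $y<1$ the last expression exceeds the trivial bound $2\|O\|$, so it is an upper bound in all cases.

In class (a), $1/2K\le\ell/2\beta\le y_0$, so $y/2=1/4K$. Using $4\cdot60^2\ln2<10^4$ and $\ell\le L$, we obtain Eq. (5). In class (b), inserting the constants of Lemma 2 gives Eq. (6). Finally, $\mathcal C$-invariance implies $\langle n_x\rangle_{0,t}=1/2$, and Eq. (7) follows with $O=2n_x-1$. ∎

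The square root in Lemma 1 is essential. An imaginary flux $y$ gains a factor $e^{-y}$, while changing norms costs $2^{qL}$. Because $q\propto y^2$, the gain wins at small $y$, however weak the noise. A window linear in $q$ would give nothing for weak noise.

## IV. Optimality of the bound

### A. The threshold

One might suspect that $\ell^2/L$ is an artifact of the method and that the true exponent is $\ell$. The next result, proved in Appendix C, excludes this.

**Theorem 2.** *Let $L=4M\ell$ with $M$ a positive integer, and let $0<\gamma\le J$. Take $J_x=J$ and $g_x=d_x=d_{x+1}=\gamma$ on the marked bonds, and no other noise. There are an initial Fock state, a drive $H'(t)$, a time $t$, and a function $O$ of the densities with $\|O\|\le1$, such that*

$$
\big|\langle O\rangle_{0,t}-\langle O\rangle_{\pi,t}\big|\ge e^{-560\,\ell^2/L}.\tag{10}
$$

A Fock state belongs to class (a) with $\Delta=J$, being the ground state of on-site energies $\pm J$. At fixed $\gamma/J$, the largest possible flux signal thus lies between $e^{-C\ell^2/L}$ and $7e^{-c\ell^2/L}$. It can be of order one for $\ell\lesssim\sqrt L$, and it always vanishes for $\ell\gg\sqrt L$.

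### B. Non-interacting rings

The threshold $\sqrt L$ is a many-body effect. If $H'$ and the $R_r$ are quadratic, the single-particle density matrix obeys Eq. (2) restricted to one particle. For a band insulator its initial value is the matrix $P(z)$ of Appendix B, where Eq. (B1) gives $\|P(z)\|_2\le2\sqrt L$.

Lemma 1 with $p=2$ then shows that $|f(z)|\le2\sqrt L$ for $O=n_x$. The Fourier argument above gives

$$
\sup_{t\ge0}\big|\langle n_x\rangle_{\varphi,t}-\langle n_x\rangle_{\varphi',t}\big|\le\frac{8\sqrt L}{e^{y}-1},\qquad
y=\ell\min\Big\{\frac{\gamma}{60J},\frac{\Delta}{8J}\Big\}.\tag{11}
$$

For the free SSH ring, $\gamma\ell/J\gg\ln L$ is therefore already enough.

## V. Discussion and conclusions

The rigidity found in Ref. [3] ends at the light-cone time only if the ring is sufficiently quiet. Once $\gamma\ell/J\gg\sqrt L$, no interaction or drive allowed by Eq. (1) can reveal the flux in the observables of Theorem 1, at any time. The proof uses no Lieb-Robinson bound and does not require the density profile to have relaxed. It uses only the bounded entropy $L\ln2$ and the fact that the noise cannot lower the entropy.

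*Space-time scaling regime.* In the ideal ring, the density deviation crosses over from exponentially to algebraically small at a critical value of $t/L$ [3]. Theorem 1 shows that, for a band insulator, any fixed uniform noise removes this crossover. The limits $\gamma\to0$ and $L\to\infty$ thus do not commute.

*Limitations.* The result concerns noise-averaged expectation values and says nothing new about a strictly noiseless ring. The proof needs both tunneling and on-site noise, and we leave pure on-site dephasing open. The numerical constants are not optimized. We have not shown that the dependence on $\gamma$ is sharp, nor that the stretched exponential in Eq. (6) is. Interactions that are switched on after starting from a band insulator are covered by the stronger Eq. (5).

*Experimental realizations.* On the atomic platforms proposed in Ref. [3], the two noises correspond to fluctuating couplings and detunings. They could be injected deliberately on selected bonds. Averaging over experimental runs then performs the noise average.

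## Appendix A: Proof of Lemma 1

Write $\langle X,Y\rangle=\mathrm{Tr}\,X^\dagger Y$. Given a singular value decomposition $X=\sum_is_i|u_i\rangle\langle w_i|$, let $X_r=\sum_is_i^r|u_i\rangle\langle w_i|$. For $p=1+q>1$ the function $\mathrm{Tr}|X|^p$ is continuously differentiable, and

$$
\frac{d}{dt}\mathrm{Tr}|X|^p=p\,\mathrm{Re}\langle X_q,\dot X\rangle .
$$

We must show that the right-hand side is not positive. By continuity we may assume that all $s_i>0$.

### 1. Three matrix inequalities

For Hermitian $A$ and $B$, define

$$
D(A)=\langle X_q,[A,X]\rangle,\qquad \Gamma(A,B)=\langle X_q,[A,[B,X]]\rangle=\langle[A,X_q],[B,X]\rangle,
$$

$$
E(A)=\mathrm{Re}\,\Gamma(A,A),\qquad F(A)=\|[A,X_{p/2}]\|_2^2 .
$$

We claim that $D(A)$ is real and that, with $\Pi$ any orthogonal projector,

$$
qF(A)\le E(A)\le2F(A),\tag{A1}
$$

$$
|\mathrm{Im}\,\Gamma(A,B)|\le3\sqrt{E(A)F(B)},\tag{A2}
$$

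$$
|D(\Pi)|\le4\sqrt{E(\Pi)F(\Pi)}.\tag{A3}
$$

Inequality (A1) is of Stroock-Varopoulos type; see Ref. [18] for noncommutative versions. We prove all three.

Introduce the Hermitian matrices $A^u_{ik}=\langle u_i|A|u_k\rangle$, $A^w_{ik}=\langle w_i|A|w_k\rangle$ and $A^\pm=(A^u\pm A^w)/2$. Then $D(A)=\sum_is_i^p(A^u_{ii}-A^w_{ii})$, which is real. For each pair $(i,k)$ write $s_k=\sigma e^{\lambda}$ and $s_i=\sigma e^{-\lambda}$, so that

$$
\langle u_i|[A,X_r]|w_k\rangle=2\sigma^r\big(A^+_{ik}\sinh r\lambda+A^-_{ik}\cosh r\lambda\big).
$$

Exchanging $i$ and $k$ reverses $\lambda$ and conjugates the matrix elements. In $\Gamma$, terms even in $\lambda$ therefore sum to a real number and odd terms to an imaginary one. Let $\sum'$ denote $\sum_{i,k}4\sigma^p$, and let $\mu=p\lambda/2$. Dropping the indices, we obtain

$$
E(A)={\sum}'\big(a_+|A^+|^2+a_-|A^-|^2\big),\qquad a_+=\sinh q\lambda\,\sinh\lambda,\quad a_-=\cosh q\lambda\,\cosh\lambda,
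$$

$$
F(A)={\sum}'\big(\sinh^2\!\mu\,|A^+|^2+\cosh^2\!\mu\,|A^-|^2\big),
$$

$$
i\,\mathrm{Im}\,\Gamma(A,B)={\sum}'\big(\overline{A^+}B^-\sinh q\lambda\cosh\lambda+\overline{A^-}B^+\cosh q\lambda\sinh\lambda\big).
$$

It suffices to estimate the weights for $\lambda\ge0$.

*Proof of (A1).* With $\delta=(1-q)\lambda/2$ one has $a_+=\sinh^2\mu-\sinh^2\delta$ and $a_-=\cosh^2\mu+\sinh^2\delta$. Convexity gives $\sinh\delta\le\frac{1-q}{1+q}\sinh\mu$. Since $4q/p^2\ge q$,

$$
q\sinh^2\mu\le a_+\le\sinh^2\mu,\qquad\cosh^2\mu\le a_-\le2\cosh^2\mu .
$$

*Proof of (A2).* From $\tanh q\lambda\le\tanh\lambda\le2\tanh\mu$ we get

$$
\sinh q\lambda\cosh\lambda\le\sqrt{a_+a_-}\le\sqrt{2a_+}\,\cosh\mu,\qquad
\cosh q\lambda\sinh\lambda=a_-\tanh\lambda\le\sqrt{8a_-}\,\sinh\mu .
$$

The Cauchy-Schwarz inequality gives (A2), with constant $\sqrt8<3$.

*Proof of (A3).* Let $S=\mathrm{diag}(s_i^{p/2})$. The matrices $\Pi^u$ and $\Pi^w$ are orthogonal projectors. Put

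$$
\xi=\|\Pi^uS(1-\Pi^w)\|_2,\qquad\eta=\|(1-\Pi^u)S\Pi^w\|_2 .
$$

Then

$$
D(\Pi)=\|\Pi^uS\|_2^2-\|S\Pi^w\|_2^2=\xi^2-\eta^2,\qquad F(\Pi)=\|\Pi^uS-S\Pi^w\|_2^2=\xi^2+\eta^2 .
$$

Both $\xi$ and $\eta$ differ from $\|\Pi^wS(1-\Pi^w)\|_2=\|(1-\Pi^w)S\Pi^w\|_2$ by at most $2\|\Pi^-S\|_2$. Moreover,

$$
\|\Pi^-S\|_2^2=\sum_{i,k}\sigma^p\cosh(2\mu)\,|\Pi^-_{ik}|^2\le E(\Pi)/2,
$$

because $\cosh2\mu\le2a_-$. Hence $|\xi-\eta|\le2\sqrt{2E}$ and $\xi+\eta\le\sqrt{2F}$. Their product gives (A3).

### 2. Estimate for one bond

The term $H'$ contributes $\mathrm{Re}[-iD(H')]=0$ to $\mathrm{Re}\langle X_q,\dot X\rangle$. This is why the interactions drop out. Each flux-independent double commutator contributes a non-positive amount, by (A1).

Every site touches at most two marked bonds, so we may assign to each marked bond a dephasing rate $\gamma/2$ at both of its ends. Call these ends 1 and 2, and let $\mathrm{ad}_A=[A,\cdot\,]$. It remains to show that $\mathrm{Re}\langle X_q,\mathcal L_xX\rangle\le0$ for

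$$
\mathcal L_x=-iJ_x\,\mathrm{ad}_{\tilde h}-\frac{g_x}2\,\mathrm{ad}_{\tilde h}^2-\frac\gamma4\big(\mathrm{ad}_{n_1}^2+\mathrm{ad}_{n_2}^2\big),\qquad\tilde h=h_x(z/\ell).
$$

Write $z/\ell=a+i\kappa$ and define

$$
b=e^{ia}c_1^\dagger c_2,\qquad h=b+b^\dagger,\qquad j=i(b-b^\dagger),\qquad \mathsf c=\cosh\kappa,\qquad\mathsf s=\sinh\kappa .
$$

Then

$$
\tilde h=\mathsf c\,h+i\mathsf s\,j,\qquad j=i[n_1,h],\qquad[j,h]=2i(n_1-n_2),
$$

$$
\mathrm{ad}_{\tilde h}^2=\mathsf c^2\,\mathrm{ad}_h^2-\mathsf s^2\,\mathrm{ad}_j^2+2i\,\mathsf{cs}\;\mathrm{ad}_h\mathrm{ad}_j-2\,\mathsf{cs}\;\mathrm{ad}_{n_1-n_2}.
$$

It follows that

$$
\begin{aligned}
\mathrm{Re}\langle X_q,\mathcal L_xX\rangle={}&-\frac{g_x\mathsf c^2}2E(h)-\frac\gamma4\big[E(n_1)+E(n_2)\big]+J_x\mathsf s\,D(j)+\frac{g_x\mathsf s^2}2E(j)\\
&+g_x\mathsf{cs}\,\big[\mathrm{Im}\,\Gamma(h,j)+D(n_1)-D(n_2)\big].
\end{aligned}\tag{A4}
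$$

Let $\mathcal E=E(h)+E(n_1)+E(n_2)$. The first two terms of Eq. (A4) sum to at most $-\gamma\mathcal E/4$.

For the others, note that $\|[n_1,Y]\|_2\le\|Y\|_2$ and $\|[h,Y]\|_2\le2\|Y\|_2$ for every $Y$. The Jacobi identity applied to $j=i[n_1,h]$ then gives $\sqrt{F(j)}\le\sqrt{F(h)}+2\sqrt{F(n_1)}$. By (A1), $F(j)\le5\mathcal E/q$. The same identity gives $D(j)=\mathrm{Im}\,\Gamma(h,n_1)-\mathrm{Im}\,\Gamma(n_1,h)$. Inequalities (A1)–(A3) now imply

$$
|D(j)|\le\frac{3\mathcal E}{\sqrt q},\qquad E(j)\le\frac{10\,\mathcal E}q,\qquad|\mathrm{Im}\,\Gamma(h,j)|\le\frac{7\mathcal E}{\sqrt q},\qquad|D(n_1)|+|D(n_2)|\le\frac{4\mathcal E}{\sqrt q}.
$$

Using $|J_x|\le J$ and $g_x\le J$, we arrive at

$$
\mathrm{Re}\langle X_q,\mathcal L_xX\rangle\le\mathcal E\left[-\frac\gamma4+J\Big(\frac{(3+11\mathsf c)|\mathsf s|}{\sqrt q}+\frac{5\mathsf s^2}q\Big)\right].
$$

For $|\kappa|\le\sqrt q\,\kappa_0\le1/60$ we have $\mathsf c\le1.001$ and $|\mathsf s|\le1.001|\kappa|$. The round bracket is then below $15\kappa_0=\gamma/4J$, which proves the lemma. ∎

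## Appendix B: Proof of Lemma 2

### 1. Band insulators

Let $k(z)$ be the single-particle Hamiltonian, with $z=\varphi+i\kappa\ell$ and $|\kappa|\le\Delta/8J$. The difference $\delta k=k(z)-k(\varphi)$ has $2\ell$ nonzero entries at most, each bounded by $2J|\kappa|$. There are at most two in each row and column. Hence

$$
\|\delta k\|\le4J|\kappa|\le\Delta/2,\qquad\|\delta k\|_2^2\le8\ell J^2\kappa^2 .
$$

For real $\omega$, the resolvents $(i\omega-k(\varphi))^{-1}$ and $(i\omega-k(z))^{-1}$ have norms at most $1/\sqrt{\omega^2+\Delta^2}$ and $2/\sqrt{\omega^2+\Delta^2}$, respectively. The spectral projector $P(z)$ for the left half-plane is therefore analytic, with constant rank $N$. Furthermore,

$$
\|P(z)-P(\varphi)\|_2=\Big\|\int\frac{d\omega}{2\pi}\,(i\omega-k(z))^{-1}\,\delta k\,(i\omega-k(\varphi))^{-1}\Big\|_2\le\frac{\|\delta k\|_2}{\Delta}.\tag{B1}
$$

Define $\rho_0(z)$ as the $N$-th exterior power of $P(z)$. It is analytic, covariant under $G$, and equal to the Slater projector for real $z$. It has rank one, and its trace norm is the product of the $N$ nonzero singular values $\sigma_i$ of $P=P(z)$. Using $\mathrm{Tr}P^2=N$ and the Hermiticity of $P(\varphi)$,

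$$
\ln\|\rho_0(z)\|_1\le\frac12\sum_i(\sigma_i^2-1)=\frac14\|P-P^\dagger\|_2^2\le\|P(z)-P(\varphi)\|_2^2\le\frac{8J^2}{\Delta^2}\,\ell\kappa^2 .
$$

This is the required bound.

### 2. Interacting insulators

We use the variational twist of Lieb, Schultz and Mattis [19], as in proofs of Bloch's theorem [20]. Work at the given particle number, and shift $H=H^i(0)$ so that its lowest eigenvalue is zero. With $h_x$ and $j_x$ taken at zero flux, let $T=\sum_{\mathcal B}J^i_xh_x$ and $I=\sum_{\mathcal B}J^i_xj_x$. Then $\|T\|\le J\ell$ and

$$
H^i(z)=H+V(z),\qquad V(z)=\big(\cos(z/\ell)-1\big)T+\sin(z/\ell)\,I .
$$

Set $\theta_*=\sqrt{2\Delta/J\ell}$. Since $\ell\ge10^4J/\Delta$, there is a multiple $\theta$ of $2\pi/\ell$ in $[\theta_*/2,\theta_*]$. The operators $H^i(\pm\ell\theta)$ are conjugate to $H$ by powers of $G$, so they are non-negative. This gives

$$
\pm I\le\frac{H+J\ell\theta^2/2}{\sin\theta}\le\frac\pi{\theta_*}(H+\Delta).
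$$

With $W=(H+\Delta)^{-1/2}$ we thus have $\|WIW\|\le\pi/\theta_*$ and $\|WTW\|\le2/\theta_*^2$. For $|w|\le1$ one has $|\sin w|\le1.2|w|$ and $|\cos w-1|\le0.6|w|^2$. Therefore

$$
\|WV(z)W\|\le\frac18\qquad\text{for}\quad|z|\le\frac{\ell\theta_*}{32}=\sqrt{\frac{\Delta\ell}{512J}} .\tag{B2}
$$

On the circle $|\zeta|=\Delta/2$, the gap implies $\|(H+\Delta)(H-\zeta)^{-1}\|\le4$. A Neumann series then gives

$$
\|(H^i(z)-\zeta)^{-1}\|=\big\|W\big[(H-\zeta)W^2+WVW\big]^{-1}W\big\|\le8/\Delta .
$$

The Riesz projector $\rho_0(z)$ for this circle is analytic in the disc (B2) and has norm at most 4. It has rank one by continuity, so $\|\rho_0(z)\|_1\le4$.

For real $z$, Eq. (B2) and the min-max principle place the lowest level in $[-\Delta/8,\Delta/8]$ and all others at or above $3\Delta/4$. Thus $\rho_0(z)$ is the ground-state projector.

Finally, $\Delta\ell/J\ge10^4$ ensures that the disc contains the rectangle $|\mathrm{Re}\,z|\le\pi$, $|\mathrm{Im}\,z|\le y_0$. Conjugation by $G$ extends the resolvent bound, and hence $\rho_0$, to the whole strip. ∎

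## Appendix C: Proof of Theorem 2

Each arc will serve as a phase reference [21] for its two marked bonds.

*Reduction to spins.* Take $\ell$ arcs of $4M$ sites and apply a Jordan-Wigner transformation, with a marked bond closing the ring. Let $P_\varphi$ be the final distribution of occupations. The boundary sign shifts $\varphi$ by $\pi$ in the sectors of even particle number. In those sectors it only exchanges $P_0$ and $P_\pi$, so $\sum|P_0-P_\pi|$ is unchanged. We may therefore work with spins. Any charge-conserving unitary on an arc is the limit of short, strong pulses of $H'$, and we first treat such pulses as instantaneous.

*Preparation.* Put every spin of arc $k$ in the state $(|0\rangle+e^{i\theta_k}|1\rangle)/\sqrt2$, with independent uniform $\theta_k$. After averaging over the $\theta_k$, each arc is in a mixture of symmetric states of definite charge. This state is obtained from a mixture of Fock states by one charge-conserving pulse on each arc.

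*One round.* Set $H'=0$ for a time $\tau=1/2J$, so that the marked bonds evolve independently. On one bond let $Z=n_1-n_2$. Equation (2) gives

$$
\langle\dot Z\rangle=-2J\langle j\rangle-2\gamma\langle Z\rangle,\qquad\langle\dot j\rangle=2J\langle Z\rangle-3\gamma\langle j\rangle .
$$

For given phases, the initial values are $\langle Z\rangle=0$ and $\langle j\rangle=-\tfrac12\sin\alpha_k$, where $\alpha_k=\varphi/\ell-\theta_k+\theta_{k+1}$. Solving, with $\Omega=\sqrt{4J^2-\gamma^2/4}$,

$$
\langle Z\rangle(\tau)=\nu\sin\alpha_k,\qquad\nu=\frac12e^{-5\gamma\tau/2}\,\frac{\sin\Omega\tau}{\Omega\tau}\ge\frac12e^{-5/4}\sin1>0.12 .
$$

A prior phase rotation of spin 1 by $-\pi/2$ replaces the sine by a cosine.

*Estimator.* Perform $M$ sine rounds and $M$ cosine rounds on all marked bonds simultaneously. Between rounds, exchange the end spins of each arc with unused ones from the same arc. The $4M$ spins per arc suffice, and stored spins feel no noise. At the end, measure all occupations.

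Let $Z^{\rm c}_{k,m}$ and $Z^{\rm s}_{k,m}$, with values in $\{0,\pm1\}$, be the outcomes of the cosine and sine rounds at bond $k$. Define

$$
\Theta_k=\frac1{M\nu}\sum_{m=1}^M\big(Z^{\rm c}_{k,m}+iZ^{\rm s}_{k,m}\big),\qquad\Theta=\prod_{k=1}^\ell\Theta_k .
$$

For given phases the outcomes are independent. Each $\Theta_k$ has mean $e^{i\alpha_k}$ and mean square modulus at most $1+2/(M\nu^2)\le1+140/M$. Since $\sum_k\alpha_k=\varphi$, the unknown phases cancel:

$$
\mathbb E_\varphi\Theta=e^{i\varphi},\qquad\mathbb E_\varphi|\Theta|^2\le e^{140\ell/M}=e^{560\ell^2/L}.
$$

By the Cauchy-Schwarz inequality,

$$
4=\Big|\sum(P_0-P_\pi)\Theta\Big|^2\le\sum|P_0-P_\pi|\cdot\sum(P_0+P_\pi)|\Theta|^2 ,
$$

so that $\sum|P_0-P_\pi|\ge2e^{-560\ell^2/L}$.

This distance is convex in the initial state, so some Fock state in the mixture attains at least the same value. By continuity, sufficiently short finite pulses retain at least half of it. Choosing $O=\mathrm{sign}(P_0-P_\pi)$ proves Eq. (10). ∎
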